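\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spinc}{\mathrm{Spin}^c}

\begin{document}
\title{The cork twist and the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akbulut and Karakurt that the cork twist of an admissible symmetric link acts nontrivially on Heegaard Floer homology. The twist exchanges the kernels of two $2$-handle maps, and the contact invariant lies in exactly one of them.
\end{abstract}

\maketitle

\section{Introduction}

Corks account for all exotic smooth structures on closed simply connected $4$-manifolds \cite{CFHS}, \cite{M}, and many of the standard examples come from symmetric links. Let $L=K_1\cup K_2$ be a link in $S^3$. Following Akbulut and Karakurt \cite{AK}, call $L$ \emph{admissible} if:

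\begin{itemize}
\item[(\textbf{1})] $K_1$ and $K_2$ are unknots.
\item[(\textbf{2})] Some involution of $S^3$ interchanges them.
\item[(\textbf{3})] $\mathrm{lk}(K_1,K_2)=\pm1$.
\item[(\textbf{4})] Putting a dot on $K_1$ and the framing $0$ on $K_2$ gives a Stein handlebody diagram (see Section \ref{sec:stein}).
\end{itemize}

\noindent The handlebody $W=W(L)$ in (\textbf{4}) is contractible. Its boundary $Y$ is the homology sphere obtained by $0$-surgery on both components, and it carries a contact structure $\xi$ induced by the Stein structure. The involution in (\textbf{2}) preserves the orientation of $S^3$, since the linking number is nonzero. It therefore induces an orientation preserving involution $\tau$ of $Y$, the \emph{cork twist}, which exchanges the meridians $\mu_1$ and $\mu_2$ of $K_1$ and $K_2$. We reprove the following result.

\begin{thm}[\cite{AK}]\label{main}
For every admissible link $L$, the automorphism $\tau_*$ of $HF^+(-\partial W(L))$ is different from $\pm\mathrm{id}$. This holds with coefficients in $\Z$ and in $\Z/2$.
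\end{thm}

For the cork of \cite{A}, nontriviality of the action is due to Saveliev \cite{S} in instanton homology and to Akbulut and Durusoy \cite{AD} in Heegaard Floer homology. The general case was obtained in \cite{AK} by showing that $\tau$ moves the contact invariant $c^+(\xi)$. That proof attaches a handle along a trefoil and embeds the result in a closed Lefschetz fibration. It then combines Plamenevskaya's description of $c^+(\xi)$ by mixed maps \cite{P}, the nonvanishing of the $4$-manifold invariant of a Lefschetz fibration, and the adjunction inequality. Tange \cite{T} adapted it to corks of higher order. Lin, Ruberman and Saveliev \cite{LRS} and Dai, Hedden and Mallick \cite{DHM} reach stronger conclusions, by other methods, for particular corks and families of corks.

The proof given here needs no closed $4$-manifold, Lefschetz fibration, mixed map or adjunction inequality, and it does not compute $HF^+(-Y)$. Let $F_{\mu_i}$ be the map on $HF^+(-Y)$ induced by a $0$-framed $2$-handle along $\mu_i$. The handle along $\mu_2$ undoes a Legendrian surgery, so $F_{\mu_2}$ does not kill $c^+(\xi)$. On the other hand, $(-1)$-surgery on $\mu_1$ is a Legendrian surgery, so the exact triangle forces $F_{\mu_1}$ to kill $c^+(\xi)$. Since $\tau$ exchanges the meridians, it moves $c^+(\xi)$.

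The ingredients are known. Testing $\tau$ on the contact invariant is the idea of \cite{AK}. The Legendrian meridian of the dotted circle, and the Stein handle attached along it, were used to detect corks by Akbulut and Matveyev \cite{AM} and Akbulut and Yasui \cite{AY1}. Combining the contact invariant with the exact triangle is a familiar technique from the work of Lisca and Stipsicz \cite{LS}. For related uses of the contact invariant to study knots, see \cite{H} and, in boundaries of Mazur manifolds, \cite{C}. Our contribution is the observation that comparing the two kernels is enough.

Section \ref{sec:stein} describes the two meridians, and Section \ref{sec:hf} states the facts we quote from Heegaard Floer theory. In Section \ref{sec:main} we prove Theorem \ref{distinct}, which contains Theorem \ref{main} together with its refinement \cite[Theorem 4.1]{AK}, and we derive two corollaries.

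\section{Stein handlebodies and their meridians}\label{sec:stein}

We use the diagrams of Gompf \cite[Section 2]{Go} for the standard contact structure $\xi_0$ on $S^1\times S^2=\partial(S^1\times B^3)$. The $1$-handle is drawn as two balls, and a Legendrian link is drawn as a front in a box between them, with strands ending on the balls. To pass to dotted circle notation, join corresponding ends by parallel arcs running above the box, and encircle these arcs by the dotted circle. In the resulting diagram the contact framing of a component is
\[
tb=\text{writhe}-\tfrac12\,\#\{\text{cusps}\}.
\]
A $2$-handle attached with framing $tb-1$ extends the Stein structure \cite{E}, \cite{Go}. Its effect on the boundary is called \emph{Legendrian surgery}.

Condition (\textbf{4}) says that $L$ arises in this way from a front for $K_2$ with $tb=1$, with $K_1$ as the dotted circle. (A front with larger $tb$ can be stabilized.) This is the convention of \cite{AK}, as spelled out in \cite[Section 2]{AY2}. Fix any such front. Then $(Y,\xi)$ is obtained from $(S^1\times S^2,\xi_0)$ by Legendrian surgery on $K_2$.

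Framings of knots in the homology sphere $Y$ will be measured against the Seifert framing, which is the only framing for which the surgered manifold has infinite $H_1$. We \emph{turn a cobordism from $Y_1$ to $Y_2$ upside down} by regarding the same oriented $4$-manifold as a cobordism from $-Y_2$ to $-Y_1$.

\begin{lemm}\label{meridians}
Let $L$ be admissible.
\begin{enumerate}
\item[(a)] The knot $\mu_1$ is isotopic to a Legendrian knot in $(Y,\xi)$ with contact framing $0$.
\item[(b)] The cobordism from $S^1\times S^2$ to $Y$ formed by the $2$-handle of $W$, turned upside down, is the trace of $0$-surgery on $\mu_2\subset -Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Draw a horizontal strand from one ball to the other, above the entire front of $K_2$. It closes up through the $1$-handle to a Legendrian knot $\ell$ disjoint from $K_2$. There are no crossings or cusps, so $tb(\ell)=0$. In dotted circle notation, the strand and its closing arc bound a planar disk which misses $K_2$ and meets $K_1$ once. Thus $\ell$ is a meridian of $K_1$. Legendrian surgery takes place in a small neighborhood of $K_2$, so $\ell$ stays Legendrian in $(Y,\xi)$, and its contact framing is the $0$-framing of the diagram. Surgery on $\ell$ with this framing cancels $K_1$ and leaves $0$-surgery on the unknot $K_2$, which is $S^1\times S^2$. So this framing is the Seifert framing in $Y$.

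(b) Upside down, a $2$-handle is attached along its belt circle, which here is $\mu_2$. The framing is $0$ because the surgery produces $S^1\times S^2$.
\end{proof}

\section{Heegaard Floer homology}\label{sec:hf}

Coefficients are in $\F=\Z/2$ unless we say otherwise. The group $HF^+(Z)$ of a closed oriented $3$-manifold $Z$, and the map induced by a cobordism, are always summed over all $\spinc$ structures. These maps compose under gluing and are natural under orientation preserving diffeomorphisms \cite[Section 3]{OS3}, \cite{JTZ}. (To let a diffeomorphism act, one isotopes it to fix the base point. Our argument applies to any choice of isotopy.)

Let $K$ be a knot in a homology sphere $Y$, and write $Y_n(K)$ for the result of $n$-surgery. Consider the maps
\begin{equation}\label{triangle}
HF^+(-Y_{-1}(K))\xrightarrow{\ G_K\ }HF^+(-Y)\xrightarrow{\ F_K\ }HF^+(-Y_0(K)).
\end{equation}
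Here $G_K$ is induced by the trace of $(-1)$-surgery on $K\subset Y$ turned upside down, and $F_K$ by the trace of $0$-surgery on $K\subset -Y$.

\begin{thm}[{\cite[Theorem 9.1]{OS1}, \cite[Section 3]{OS2}}]\label{exact}
The sequence \eqref{triangle} is exact. In particular $F_K\circ G_K=0$.
\end{thm}

\noindent This is the part $HF^+(Z_{1})\to HF^+(Z)\to HF^+(Z_0)$ of the surgery exact triangle for $K\subset Z=-Y$, since $Z_n(K)=-Y_{-n}(K)$.

If an orientation preserving diffeomorphism $f$ of $Y$ takes $K$ to a knot isotopic to $K'$, then it extends to a diffeomorphism between the traces of the two $0$-surgeries. Naturality gives
\begin{equation}\label{kernels}
f_*(\ker F_K)=\ker F_{K'}.
\end{equation}

Ozsv\'ath and Szab\'o \cite{OS4} associate to a contact structure $\eta$ on $Z$ an isotopy invariant $c(\eta)\in\widehat{HF}(-Z)$, natural under diffeomorphisms. Its image in $HF^+(-Z)$ is denoted $c^+(\eta)$. We need two of its basic properties.

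\begin{thm}\label{contact}\leavevmode
\begin{enumerate}
\item[(a)] (\cite[Theorem 4.2]{OS4}, \cite[Theorem 2.3]{LS}; see also \cite[Section 2]{Gh}) Suppose $(Z',\eta')$ is obtained from $(Z,\eta)$ by Legendrian surgery on a knot. Then the trace of the surgery, turned upside down, induces a map sending $c^+(\eta')$ to $c^+(\eta)$.
\item[(b)] (\cite[Theorem 1.5]{OS4}) If $\eta$ is a Stein fillable contact structure on $S^3$ or $S^1\times S^2$, then $c^+(\eta)\neq0$.
\end{enumerate}
\end{thm}

\noindent Both statements are proved in the references for $c(\eta)$. They pass to $c^+(\eta)$ because the map $\widehat{HF}\to HF^+$ commutes with cobordism maps, and is injective for $S^3$ and $S^1\times S^2$, where $U$ acts surjectively on $HF^+$.

Finally, $HF^+_{\mathrm{red}}$ is the cokernel of the natural map $\pi\colon HF^\infty\to HF^+$. For a homology sphere, $HF^\infty\cong\F[U,U^{-1}]$ with $U$ of degree $-2$ \cite[Theorem 10.1]{OS1}.

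\section{Main theorem}\label{sec:main}

Let $L$ be admissible, keep the notation $W$, $Y$, $\xi$, $\tau$, and put $\xi'=\tau^*\xi$. Since $\tau$ is an involution, $c^+(\xi')=\tau_*c^+(\xi)$.

\begin{thm}\label{distinct}
With coefficients in $\F$ or in $\Z$, we have $\tau_*c^+(\xi)\neq\pm c^+(\xi)$, and both classes have nonzero image in $HF^+_{\mathrm{red}}(-Y)$.
\end{thm}

\begin{proof}
Work first over $\F$, and write $c=c^+(\xi)$. The $2$-handle of $W$ is the trace of a Legendrian surgery from $(S^1\times S^2,\xi_0)$ to $(Y,\xi)$. By Lemma \ref{meridians}(b) and Theorem \ref{contact},
\begin{equation}\label{nonzero}
F_{\mu_2}(c)=c^+(\xi_0)\neq0.
\end{equation}
By Lemma \ref{meridians}(a), $(-1)$-surgery on $\mu_1$ is a Legendrian surgery on $(Y,\xi)$. Let $\eta$ be the resulting contact structure. Theorem \ref{contact}(a) gives $c=G_{\mu_1}(c^+(\eta))$, so $F_{\mu_1}(c)=0$ by Theorem \ref{exact}. Since $\tau$ takes $\mu_1$ to $\mu_2$, equation \eqref{kernels} gives
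\begin{equation}\label{zero}
F_{\mu_2}(\tau_*c)=0.
\end{equation}
Comparing \eqref{nonzero} and \eqref{zero}, we conclude that $\tau_*c\neq c$.

The group $HF^\infty(-Y)$ has at most one nonzero element in each degree, so the degree preserving automorphism $\tau_*$ is the identity on it. Hence $\tau_*$ fixes every element of the image of $\pi$. It fixes neither $c$ nor $\tau_*c$, so neither class lies in that image.

Over $\Z$, the class $c^+(\xi)$ and the map $\tau_*$ are defined at least up to sign \cite{OS4}, \cite{Ga}. Reduction modulo $2$ commutes with $\tau_*$ and $\pi$, and sends the integral contact invariant to $c$. An integral equality $\tau_*c^+(\xi)=\pm c^+(\xi)$, or an integral preimage of either class under $\pi$, would therefore contradict what we have just proved over $\F$.
\end{proof}

Theorem \ref{main} follows at once. The next two consequences are also known; see \cite[Section 4]{AK} for their history.

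\begin{cor}
The contactomorphic structures $\xi$ and $\xi'$ are homotopic as plane fields, but they are not isotopic.
\end{cor}

\begin{proof}
Oriented plane fields on a homology sphere are classified up to homotopy by their $3$-dimensional invariant \cite[Theorem 4.16]{Go}, which orientation preserving diffeomorphisms do not change. An isotopy would give $c^+(\xi)=c^+(\xi')$, contrary to Theorem \ref{distinct}.
\end{proof}

\begin{cor}
No diffeomorphism of $W$ restricts to $\tau$ on the boundary.
\end{cor}

\begin{proof}
Remove the $0$-handle of $W$ and turn the rest upside down. The induced map $\Phi\colon HF^+(-Y)\to HF^+(-S^3)$ factors as $\Phi=H\circ F_{\mu_2}$, where $H$ comes from the $1$-handle. By \eqref{nonzero} and \eqref{zero},
\[
\Phi(c)=H(c^+(\xi_0)),\qquad \Phi(\tau_*c)=0.
\]
A Stein $2$-handle attached to $S^1\times B^3$ along the knot $\ell$ of Lemma \ref{meridians} cancels the $1$-handle, and produces a Stein fillable structure $\eta_0$ on $S^3$. By Theorem \ref{contact}(a), $H(c^+(\xi_0))$ is the image of $c^+(\eta_0)$ under the map of a product cobordism. It is therefore nonzero by Theorem \ref{contact}(b). So $\Phi\circ\tau_*\neq\Phi$. An extension of $\tau$ over $W$ could be isotoped, relative to $Y$, to fix the $0$-handle, and would then give $\Phi\circ\tau_*=\Phi$.
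\end{proof}

\begin{rem}
The identity $F_K\circ G_K=0$ reflects a blow-up. The two handles in \eqref{triangle} are attached on opposite sides of $Y$ along the same knot, and together they contain a sphere of square $-1$. In the Akbulut--Yasui argument such a sphere contradicts the minimality of a closed symplectic manifold. Here it makes a cobordism map vanish, which is why there is no need to close up $W$.
\end{rem}

\begin{thebibliography}{CFHS}

\bibitem[A]{A} S. Akbulut, \emph{A fake compact contractible $4$-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

\bibitem[AD]{AD} S. Akbulut and S. Durusoy, \emph{An involution acting nontrivially on Heegaard-Floer homology}, Fields Inst. Commun. \textbf{47} (2005), 1--9.

\bibitem[AK]{AK} S. Akbulut and \c{C}. Karakurt, \emph{Action of the cork twist on Floer homology}, Proceedings of the G\"okova Geometry-Topology Conference 2011; arXiv:1104.2247.

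\bibitem[AM]{AM} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem[AY1]{AY1} S. Akbulut and K. Yasui, \emph{Corks, plugs and exotic structures}, J. G\"okova Geom. Topol. \textbf{2} (2008), 40--82.

\bibitem[AY2]{AY2} S. Akbulut and K. Yasui, \emph{Stein $4$-manifolds and corks}, J. G\"okova Geom. Topol. \textbf{6} (2012); arXiv:1010.4122.

\bibitem[C]{C} A. Cavallo, \emph{Mazur manifolds and symplectic structures}, arXiv:2605.15095.

\bibitem[CFHS]{CFHS} C. Curtis, M. Freedman, W.-C. Hsiang and R. Stong, \emph{A decomposition theorem for $h$-cobordant smooth simply-connected compact $4$-manifolds}, Invent. Math. \textbf{123} (1996), 343--348.

\bibitem[DHM]{DHM} I. Dai, M. Hedden and A. Mallick, \emph{Corks, involutions, and Heegaard Floer homology}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2002.02326.

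\bibitem[E]{E} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem[Ga]{Ga} M. Gartner, \emph{Projective naturality in Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:1908.06237.

\bibitem[Gh]{Gh} P. Ghiggini, \emph{Ozsv\'ath-Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006), 159--175.

\bibitem[Go]{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[H]{H} M. Hedden, \emph{An Ozsv\'ath-Szab\'o Floer homology invariant of knots in a contact manifold}, Adv. Math. \textbf{219} (2008), 89--117.

\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021); arXiv:1210.4996.

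\bibitem[LRS]{LRS} J. Lin, D. Ruberman and N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem[LS]{LS} P. Lisca and A. Stipsicz, \emph{Seifert fibered contact three-manifolds via surgery}, Algebr. Geom. Topol. \textbf{4} (2004), 199--217.

\bibitem[M]{M} R. Matveyev, \emph{A decomposition of smooth simply-connected $h$-cobordant $4$-manifolds}, J. Differential Geom. \textbf{44} (1996), 571--582.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

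\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem[P]{P} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem[S]{S} N. Saveliev, \emph{A note on Akbulut corks}, Math. Res. Lett. \textbf{10} (2003), 777--785.

\bibitem[T]{T} M. Tange, \emph{Finite order corks}, arXiv:1601.07589.

\end{thebibliography}

\end{document}
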